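\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\jx}{\langle \xi \rangle}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A bounded virial identity and radial Schr\"odinger maps]
{Global well-posedness for 2D radial Schr\"odinger maps
by a bounded virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gustafson and Koo that a
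cubic, non-local Schr\"odinger equation is globally well-posed and
scatters for all radial data in $L^2(\R^2)$, and hence that radial
Schr\"odinger maps from $\R^2$ to $\S^2$ are global. We bound the
space-time norm directly, by an explicit function of the mass, using
a virial identity in which the generator of dilations is replaced by
its arctangent. No minimal blow-up solution is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

We study the Cauchy problem for the {\it Schr\"odinger map} equation
\begin{equation} \label{SM}
  u_t = u \times \Delta u, \qquad u(\cdot,0) = u_0,
\end{equation}
where $u(\cdot,t)$ maps $\R^2$ into the unit sphere
$\S^2 \subset \R^3$ and approaches $\hat k = (0,0,1)$ at infinity.
Physically, this is the Landau-Lifshitz model of an isotropic
ferromagnet. Geometrically, it is the Hamiltonian flow of the energy
$\frac12 \int |\nabla u|^2 dx$, and the problem is {\it critical}
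because this energy is unchanged by dilations of the plane.

Our purpose is to give a simple proof of the following result of
Gustafson and Koo~\cite{GK}.

\begin{thm} \label{thm:SM}
Let $u_0 : \R^2 \to \S^2$ be radial, with $u_0 - \hat k \in H^2(\R^2)$.
Then~\eqref{SM} has exactly one global solution with
$u - \hat k \in L^\infty_{loc}([0,\infty);H^2(\R^2))$.
It is radial, and $\sup_t \| \nabla u(t) \|_{H^1} < \infty$.
\end{thm}

For small energy, global existence of radial maps goes back to
Chang, Shatah and Uhlenbeck~\cite{CSU}. Without radial symmetry it
can fail: equivariant maps of energy below $4\pi$ are global
\cite{BIKT}, but just above that level some blow up~\cite{MRR}.

As in \cite{CSU,GK}, we work with the complex coordinate $q(r,t)$ of
$u_r$ in a frame which is parallel in the radial direction. Its
equation is the case $K = \la = 1$ of
\begin{equation} \label{NLS}
  i q_t = \cH q + \cN(q), \qquad q(\cdot,0) = q_0,
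\end{equation}
where $K, \la \in \R$, $\cH = -\p_r^2 - r^{-1}\p_r + r^{-2}$, and
\[
  \cN(q) = V[q] \, q, \qquad
  V[q](r) = K \int_r^\infty |q(\rho)|^2 \frac{d\rho}{\rho}
  - \frac{\la}{2} |q(r)|^2 .
\]
Throughout, $w = e^{i\theta} q$ denotes the associated function on
$\R^2$. Then $e^{i\theta} \cH q = -\Delta w$, and this defines $\cH$
as a self-adjoint operator with domain
$D(\cH) = \{ q : w \in H^2(\R^2) \}$. For functions of $r$, the norms
$\| \cdot \|_p$ and the inner product
$\ip{a}{b} = \int_0^\infty a \bar b \, r \, dr$ refer to the measure
$r\,dr$. A {\it solution} of~\eqref{NLS} on an interval $I$ is a
function in $C(I;L^2) \cap L^4_{loc}(I;L^4)$ obeying Duhamel's formula.
It {\it scatters} if $e^{it\cH} q(t)$ has limits in $L^2$ as
$t \to \pm\infty$. Constants may depend on $K$ and $\la$.

We only need to pass from $q$ to $u$, and only for smooth data.
Write $H^\infty = \bigcap_k H^k(\R^2)$.

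\begin{prop} \label{prop:map}
Let $K = \la = 1$. To each radial $u_0 : \R^2 \to \S^2$ with
$u_0 - \hat k \in H^\infty$ one can associate $q_0$, with
$w_0 = e^{i\theta} q_0 \in H^\infty$ and
$\| w_0 \|_{H^1} \lec \| \nabla u_0 \|_{H^1}$, having the following
property. If~\eqref{NLS} has a global solution for which $w$ and
$V[q]$ are smooth on $\R^2 \times \R$, then~\eqref{SM} has a smooth,
radial, global solution, and
\[
  \| \nabla u(t) \|_{H^1} \lec \| w(t) \|_{H^1} + \| w(t) \|_{H^1}^2 .
\]
\end{prop}

The proof is in Section~\ref{relate}. The substance of
Theorem~\ref{thm:SM} therefore lies in the next statement, in which
$M = \| q_0 \|_2^2$ is the {\it mass}.

\begin{thm} \label{thm:NLS}
Suppose $2K \geq \la$. For every $q_0 \in L^2$, equation~\eqref{NLS}
has a unique global solution. This solution scatters, and
\begin{equation} \label{bound}
  \int \| q(t) \|_4^4 \, dt \leq C M^2 e^{C M^4}.
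\end{equation}
If $w_0 \in H^k(\R^2)$ for an integer $k \geq 1$, then
$\sup_t \| w(t) \|_{H^k} \leq C(k,M) \| w_0 \|_{H^k}$.
\end{thm}

\begin{rem}
This contains the main result of~\cite{GK}, which assumes
$\la \in \{0,\pm1\}$ and $2K \geq \max(\la,\la/2)$, treats $k \leq 2$,
and gives no explicit bound. The case $K = \la = -1$, corresponding to
a hyperbolic target, is covered neither there nor here.
\end{rem}

The proof in~\cite{GK} uses the method of Kenig and Merle~\cite{KM}.
It adapts Sections 4--7 of Killip, Tao and Visan~\cite{KTV} to produce
a minimal blow-up solution of one of three types and to prove that
this solution is smooth. It then excludes each type by a virial or
Morawetz identity. For the local defocusing cubic equation, the
theorem of \cite{KTV} was extended to non-radial data by
Dodson~\cite{D}, and J.~Wang~\cite{W} has recently given a proof
without concentration compactness. Wang's argument is built on a
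modified energy and on bilinear virial estimates, and is formulated
for local Hamiltonian nonlinearities. For $K \neq 0$,
equation~\eqref{NLS} is non-local, and no conserved energy is
available.

We replace all of that analysis by one a priori estimate. It is
combined with the usual local theory, which we review in
Section~\ref{local}.

\begin{prop} \label{prop:local}
Let $K, \la \in \R$ and $q_0 \in L^2$.
\begin{enumerate}
\item
There is a unique solution of~\eqref{NLS} on a maximal open interval
$I \ni 0$. It conserves mass, and $\cN(q) \in L^1_{loc}(I;L^2)$.
\item
If $S = \int_I \| q \|_4^4 \, dt < \infty$, then $I = \R$, $q$
scatters, and
$\sup_t \| w(t) \|_{H^k} \leq C(k,S) \| w_0 \|_{H^k}$ for every
integer $k \geq 1$. If moreover $w_0 \in H^\infty$, then $w$ and
$V[q]$ are smooth on $\R^2 \times \R$.
\end{enumerate}
\end{prop}

\begin{prop} \label{prop:apriori}
If $2K \geq \la$, then every solution of~\eqref{NLS} on a compact
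time interval satisfies~\eqref{bound} on that interval, with
$C = C(K,\la)$.
\end{prop}

Here is the idea. Let $A = -i(r\p_r + 1)$ be the generator of
dilations. Formally, solutions obey the virial identity
\[
  \frac12 \frac{d}{dt} \ip{q}{Aq}
  = \| q_r \|_2^2 + \| q/r \|_2^2 + \frac{2K-\la}{4} \| q \|_4^4,
\]
but the mass does not control $\ip{q}{Aq}$. A cut-off in space or in
frequency would introduce a length scale, which one would then have
to track. We cut off in the spectrum of $A$ instead, replacing $A$ by
the bounded, dilation invariant operator $N \arctan(A/N)$. The linear
flow then contributes a positive term $D(N)$. The key observation is
that the nonlinear error is controlled by the {\it derivative}
$N D'(N)$. Integrating the resulting differential inequality in $N$
gains a logarithm, and that is enough to close the estimate. The
details occupy Section~\ref{apriori}.

Several ingredients are borrowed. The use of $A$ and the Mellin
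transform in scattering theory goes back at least to Perry~\cite{P}.
Soffer~\cite{So} showed that the bounded observable $\tanh(A/N)$ is
monotone under the free flow, computing its commutator by a complex
shift; Lemma~\ref{lem:virial} is a variant of this. Comparing $\cN(q)$
with the nonlinearity of a smoothed solution is familiar from the
$I$-method~\cite{CKSTT}. Lemma~\ref{lem:str} is the weighted
Strichartz estimate of \cite[Lemma 2.7]{KTV}, for angular momentum
one. The frame is that of~\cite{CSU}, and recovering a map from its
frame system is standard (see~\cite{NSVZ}). To our knowledge, the
differential inequality~\eqref{ode} and its use are new. Apart from
textbook facts, the only result we quote without proof is a general
uniqueness theorem for~\eqref{SM}, stated in Section~\ref{global}.

\section{An a priori bound for the non-local NLS}
\label{apriori}

This section proves Proposition~\ref{prop:apriori} and deduces
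Theorem~\ref{thm:NLS}, taking Proposition~\ref{prop:local} for granted.
Put $y = \log r$ and $\jx^2 = 1 + \xi^2$. When $q/r \in L^2$, that is
when $q \in L^2(dy)$, let $\tilde q(\xi)$ be the unitary Fourier
transform of $q$ in the variable $y$. Thus
\[
  \int_\R |\tilde q(\xi)|^2 d\xi = \| q/r \|_2^2 .
\]

\subsection{The truncated dilation generator}

The operator $A = -i(\p_y + 1)$ is self-adjoint on $L^2(r\,dr)$, with
$e^{ihA} q(r) = e^h q(e^h r)$. For $N \geq 2$, define
\[
  P = m(A/N), \qquad B = AP = N \arctan(A/N),
\]
where
\[
  m(z) = \frac{\arctan z}{z} = \int_0^1 \frac{ds}{1 + s^2 z^2},
  \qquad |\Im z| < 1 .
\]
Then $B$ is self-adjoint, and $\| Bq \|_2 \leq \frac{\pi}{2} N \| q \|_2$.

\begin{lem} \label{lem:P}
Suppose $q, \, q/r \in L^2$. Then $Pq$ and $rPq$ belong to $H^1(dy)$, and
\begin{gather}
  \widetilde{Bq}(\xi) = N \arctan \Big( \frac{\xi - i}{N} \Big) \,
  \tilde q(\xi), \label{symbol} \\
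  \| r^{1/2} Pq \|_\infty \leq 2 \| r^{1/2} q \|_\infty, \label{Pinf} \\
  \| (q - Pq)/r \|_2^2 \leq 64 \int_\R
  \frac{\jx^4}{(N^2 + \jx^2)^2} \, |\tilde q|^2 d\xi . \label{Perr}
\end{gather}
\end{lem}

\begin{proof}
For $|\Im z| < \sigma$ we have
$(1 + z^2/\sigma^2)^{-1} = \int_\R \frac{\sigma}{2} e^{-\sigma |h|} e^{ihz} dh$.
Taking $\sigma = N/s$ exhibits $P$ as an average of dilations:
\[
  P = \int_\R \kappa(h) e^{ihA} dh, \qquad
  \kappa(h) = \int_0^1 \frac{N}{2s} e^{-N|h|/s} ds \geq 0,
\]
where
\[
  \int_\R \kappa(h) e^{|h|} dh = \int_0^1 \frac{ds}{1 - s/N} \leq 2 .
\]
Since $e^{ihA}$ multiplies $\| r^{1/2} q \|_\infty$ by $e^{h/2}$, this
gives~\eqref{Pinf}. Since it multiplies $\tilde q$ by $e^{ih(\xi - i)}$,
we also get $\widetilde{Pq} = m(z) \tilde q$ with $z = (\xi - i)/N$.
Applying $-i(\p_y + 1)$ gives~\eqref{symbol}.

The function $\arctan$ is bounded on $|\Im z| \leq 1/2$, so $\jx m(z)$
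is bounded in $\xi$, and $Pq \in H^1(dy)$. Both $rPq$ and
$\p_y (rPq) = i r Bq$ lie in $L^2(dy)$, because $Pq, Bq \in L^2(r\,dr)$.

Finally, for $0 \leq s \leq 1$,
$|1 \pm isz|^2 = (1 \pm s/N)^2 + s^2\xi^2/N^2 \geq \frac14 (1 + s^2 \xi^2/N^2)$.
Therefore
\[
  |1 - m(z)| \leq \int_0^1 \frac{s^2 |z|^2 \, ds}{|1 + s^2 z^2|}
  \leq \int_0^1 \frac{4 s^2 \jx^2 \, ds}{N^2 + s^2 \xi^2}
  \leq \frac{4 \jx^2}{N^2 + \xi^2} \leq \frac{8 \jx^2}{N^2 + \jx^2},
\]
which is~\eqref{Perr}.
\end{proof}

\subsection{Two linear estimates}

In this subsection $q \in C([t_0,t_1];L^2)$ solves
\[
  i q_t = \cH q + G, \qquad G \in L^1([t_0,t_1];L^2),
\]
in the sense of Duhamel's formula. Whenever $q/r \in L^2_t L^2$, set
\begin{equation} \label{D}
  D(N) = \int_{t_0}^{t_1} \!\! \int_\R \frac{N^2 \jx^2}{N^2 + \jx^2} \,
  |\tilde q(\xi,t)|^2 \, d\xi \, dt .
\end{equation}

\begin{lem} \label{lem:virial}
We have $q/r \in L^2_t L^2$. For $N \geq 2$ and an absolute constant $c > 0$,
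\begin{equation} \label{virial}
  c \, D(N) + \int_{t_0}^{t_1} \Im \ip{G}{Bq} \, dt
  \leq \frac12 \ip{q}{Bq} \Big|_{t_0}^{t_1} .
\end{equation}
\end{lem}

\begin{proof}
Assume first that $q(t_0) \in D(\cH)$ and $G \in C([t_0,t_1];D(\cH))$.
Then $q \in C_t D(\cH) \cap C^1_t L^2$, and
\[
  \frac12 \frac{d}{dt} \ip{q}{Bq} = \Im \ip{\cH q}{Bq} + \Im \ip{G}{Bq}.
\]
The form domain of $\cH$ is $L^2(r\,dr) \cap H^1(dy)$, and $B$ preserves
it by~\eqref{symbol}. So
\[
  \ip{\cH q}{Bq} = \int_\R \big( q_y \overline{(Bq)_y} + q \overline{Bq} \big) dy
  = \int_\R \jx^2 \, N \arctan \Big( \frac{\xi + i}{N} \Big) |\tilde q|^2 d\xi .
\]
From $\Im \arctan z = \frac12 \log \big| \frac{1 - iz}{1 + iz} \big|$ we find
\[
  \Im \Big[ N \arctan \Big( \frac{\xi + i}{N} \Big) \Big]
  = \frac{N}{2} \int_{N-1}^{N+1} \frac{\sigma \, d\sigma}{\sigma^2 + \xi^2}
  \geq \frac{c \, N^2}{N^2 + \jx^2},
\]
because $N/2 \leq \sigma \leq 3N/2$. This proves~\eqref{virial} in the
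regular case.

The weight in~\eqref{D} lies between $1/2$ and $N^2$. Hence~\eqref{virial}
with $N = 2$ gives
$\| q/r \|_{L^2_t L^2} \lec \| q(t_0) \|_2 + \| G \|_{L^1_t L^2}$.
By linearity, every term of~\eqref{virial} is then continuous in
$(q(t_0),G) \in L^2 \times L^1_t L^2$, and the general case follows by
density.
\end{proof}

\begin{lem} \label{lem:str}
$\| r^{1/2} q \|_{L^4_t L^\infty} \lec \| q(t_0) \|_2 + \| G \|_{L^1_t L^2}$.
\end{lem}

\begin{proof}
Integrate the kernel of $e^{it\Delta}$ against $e^{i\theta}$, and use the
Bessel function bound $|J_1(s)| \lec |s|^{-1/2}$:
\[
  |e^{-it\cH} f(r)| \leq \frac{1}{2|t|} \int_0^\infty
  \Big| J_1 \Big( \frac{r\rho}{2t} \Big) \Big| |f(\rho)| \, \rho \, d\rho
  \lec |t|^{-1/2} r^{-1/2} \int_0^\infty \rho^{1/2} |f(\rho)| \, d\rho .
\]
Thus $r^{1/2} e^{-it\cH} r^{-1/2}$, which is a unitary group on $L^2(dr)$,
maps $L^1(dr)$ to $L^\infty$ with norm $O(|t|^{-1/2})$. Convolution with
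$|t|^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$, so the $TT^*$ argument
gives the claim for $G = 0$. The forcing term is handled by Minkowski's
inequality.
\end{proof}

\subsection{The nonlinearity}

We need one estimate and one sign.

\begin{lem} \label{lem:N}
With $R = \| r^{1/2} a \|_\infty + \| r^{1/2} b \|_\infty$,
\begin{equation} \label{lip}
  \| \cN(a) - \cN(b) \|_2 \lec R^2 \, \| (a - b)/r \|_2 .
\end{equation}
If $b$ and $rb$ belong to $H^1(dy)$, then
\begin{equation} \label{sign}
  \Im \ip{\cN(b)}{Ab} = \frac{2K - \la}{4} \| b \|_4^4 .
\end{equation}
\end{lem}

\begin{proof}
Let $d = |a - b|/r$. We have $|V[a]| \lec R^2/r$, $|b| \leq R r^{-1/2}$
and $\big| |a|^2 - |b|^2 \big| \leq R r^{1/2} d$. Writing
$\cN(a) - \cN(b) = V[a](a - b) + (V[a] - V[b]) b$, we obtain
\[
  |\cN(a) - \cN(b)|(r) \lec R^2 d(r) + R^2 \int_1^\infty s^{-1/2} d(sr) \, ds .
\]
Since $\| d(s \, \cdot) \|_2 = s^{-1} \| d \|_2$, this implies~\eqref{lip}.

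For~\eqref{sign}, put $f = rb = e^y b$ and $V = V[b]$, so that
$Ab = -i f_y / r$. Integrating by parts twice,
\[
\begin{split}
  \Im \ip{Vb}{Ab} &= \frac12 \int_\R V \, \p_y |f|^2 dy
  = \frac12 \int_\R \Big( K |b|^2 + \frac{\la}{2} \p_y |b|^2 \Big)
  e^{2y} |b|^2 dy \\
  &= \Big( \frac{K}{2} - \frac{\la}{4} \Big) \int_\R e^{2y} |b|^4 dy .
\end{split}
\]
There are no boundary terms, as $V$ and $b$ are bounded and $f \to 0$
when $y \to \pm\infty$.
\end{proof}

\subsection{The differential inequality}

{\it Proof of Proposition~\ref{prop:apriori}.}
Let $q$ solve~\eqref{NLS} on $[t_0,t_1]$ with mass $M > 0$. By
Proposition~\ref{prop:local}(1), the linear estimates apply with
$G = \cN(q)$. In particular, the quantities
\[
  X = \int_{t_0}^{t_1} \| q/r \|_2^2 \, dt, \qquad
  W = \int_{t_0}^{t_1} \| r^{1/2} q \|_\infty^4 \, dt
\]
are finite.

We first show that $W$ grows at most linearly with $X$. By~\eqref{lip}
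with $b = 0$, $\| G \|_{L^1_t L^2} \lec (WX)^{1/2}$. Split $[t_0,t_1]$
into at most $1 + M^{-1/2} \| G \|_{L^1_t L^2}$ intervals, on each of
which $\| G \|_{L^1_t L^2} \leq M^{1/2}$. By Lemma~\ref{lem:str} and
conservation of mass, each contributes $O(M^2)$ to $W$. Hence
$W \lec M^2 + M^{3/2} (WX)^{1/2}$, and so
\begin{equation} \label{WX}
  W \lec M^2 + M^3 X .
\end{equation}

Next we show that $W$ grows faster than linearly with $X$. Since $B = AP$,
\[
  \Im \ip{\cN(q)}{Bq} = \Im \ip{\cN(Pq)}{APq} + \Im \ip{\cN(q) - \cN(Pq)}{Bq}
\]
for almost every $t$. The first term on the right is non-negative,
by~\eqref{sign}, Lemma~\ref{lem:P} and the assumption $2K \geq \la$.
By~\eqref{lip} and~\eqref{Pinf}, the second is at most
\[
  C \, \| r^{1/2} q \|_\infty^2 \, \| (q - Pq)/r \|_2 \, N M^{1/2}
\]
in absolute value. Now differentiate~\eqref{D} in $N$, which is
permitted as $X < \infty$, and compare with~\eqref{Perr}:
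\[
  N D'(N) = \int_{t_0}^{t_1} \!\! \int_\R
  \frac{2 N^2 \jx^4}{(N^2 + \jx^2)^2} |\tilde q|^2 \, d\xi \, dt
  \geq \frac{N^2}{32} \int_{t_0}^{t_1} \| (q - Pq)/r \|_2^2 \, dt .
\]
Insert these bounds in~\eqref{virial}, whose right side is $O(NM)$, and
use Cauchy-Schwarz in $t$. The result is
\begin{equation} \label{ode}
  D(N) \leq C_0 N M + C_0 \big( M W \, N D'(N) \big)^{1/2},
  \qquad N \geq 2,
\end{equation}
with $C_0 = C_0(K,\la)$.

Set $N_* = X/(4 C_0 M)$, and suppose $N_* > 2$. Recall that
$D(N) \geq X/2$. For $2 \leq N \leq N_*$ we therefore have
$C_0 N M \leq X/4 \leq D(N)/2$, and~\eqref{ode} becomes
\[
  \frac1N \leq 4 C_0^2 M W \, \frac{D'(N)}{D(N)^2} .
\]
Integrating from $2$ to $N_*$, and then using~\eqref{WX} and
$X > 8 C_0 M$,
\[
  \log \frac{X}{8 C_0 M} \leq \frac{4 C_0^2 M W}{D(2)}
  \leq \frac{8 C_0^2 M W}{X} \lec M^2 + M^4 .
\]
So $X \lec M e^{C M^4}$, and this is trivially true if $N_* \leq 2$.
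By~\eqref{WX}, $W \lec M^2 e^{C M^4}$, with a larger $C$. Finally
$\| q \|_4^4 \leq \| r^{1/2} q \|_\infty^2 \| q/r \|_2 \| q \|_2$, so that
\[
  \int_{t_0}^{t_1} \| q \|_4^4 \, dt \leq (W X M)^{1/2} \lec M^2 e^{C M^4} .
\]
This is~\eqref{bound}. $\Box$

\medskip

\noindent
{\it Proof of Theorem~\ref{thm:NLS}.}
Take the maximal solution from Proposition~\ref{prop:local}(1).
By Proposition~\ref{prop:apriori}, \eqref{bound} holds on every compact
subinterval of $I$, hence on $I$. The remaining assertions now follow
from Proposition~\ref{prop:local}(2). $\Box$

\section{The local theory}
\label{local}

Here we prove Proposition~\ref{prop:local} by the usual contraction
argument. We use the Strichartz estimates on $\R^2$ (see~\cite{C}):
if $i w_t = -\Delta w + F$ on an interval containing $t_0$, then
\begin{equation} \label{strichartz}
  \| w \|_{L^\infty_t L^2 \cap L^4_t L^4 \cap L^3_t L^6}
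  \lec \| w(t_0) \|_{L^2} + \| F \|_{L^{4/3}_t L^{4/3}} .
\end{equation}

\subsection{Existence and scattering}

Since $\int_r^\infty f(\rho) \, d\rho/\rho = \int_1^\infty f(sr) \, ds/s$,
this integral has $L^p$ norm at most $\frac{p}{2} \| f \|_p$ for
$1 \leq p < \infty$. With H\"older's inequality, this gives
$\| V[a] \|_2 \lec \| a \|_4^2$ and
\[
  \| \cN(a) - \cN(b) \|_{4/3} \lec (\| a \|_4^2 + \| b \|_4^2) \| a - b \|_4,
  \qquad \| \cN(a) \|_2 \lec \| a \|_6^3 .
\]
Consider an interval on which the free evolution of $q(t_0)$ has
$L^4_t L^4$ norm at most $2\eta$, with $\eta$ small.
By~\eqref{strichartz}, the Duhamel map is a contraction on the ball of
radius $4\eta$ in $L^4_t L^4$. This gives local existence. The same
difference estimate, applied on successive intervals where two given
solutions are small in $L^4_t L^4$, gives uniqueness and continuous
dependence. By~\eqref{strichartz} again, any solution lies in
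$L^3_{loc}(I;L^6)$, so $\cN(q) \in L^1_{loc}(I;L^2)$. Therefore
$\frac{d}{dt} \| q \|_2^2 = 2 \Im \ip{V[q] q}{q} = 0$, which proves
part (1).

If $S < \infty$, then $\cN(q) \in L^{4/3}(I;L^{4/3})$, and
\eqref{strichartz} shows that $e^{it\cH} q(t)$ is Cauchy in $L^2$ as $t$
tends to either end of $I$. At a finite endpoint we could restart the
solution. Hence $I = \R$ and $q$ scatters.

\subsection{Regularity}

It is convenient to introduce the vector field
\[
  \psi = (\psi_1,\psi_2) = q \, \frac{x}{r} .
\]
We have $w(x_1, \pm x_2) = (\psi_1 \pm i \psi_2)(x_1,x_2)$, so the Sobolev
norms of $w$ and $\psi$ are comparable. From
$(\bar\psi \cdot \nabla) \psi = \bar q q_r \, x/r$ and
$\dv \psi = q_r + q/r$ we find, for $V = V[q]$,
\begin{equation} \label{gradV}
  \nabla V = K \big[ (\bar\psi \cdot \nabla) \psi - (\dv \psi) \bar\psi \big]
  - \frac{\la}{2} \nabla |\psi|^2 .
\end{equation}
For $w \in W^{1,4}(\R^2)$ this also holds across the origin, since no
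non-zero element of $H^{-1}(\R^2)$ is supported at a point. Thus
$\nabla^k (Vw)$ equals $V \nabla^k w$ plus a sum of cubic terms in
$\psi$, $\bar\psi$, each carrying $k$ derivatives in all. By H\"older's
inequality and the interpolation inequality
$\| \nabla^j w \|_{L^4} \lec \| w \|_{L^4}^{1 - j/k} \| \nabla^k w \|_{L^4}^{j/k}$,
\[
  \| \nabla^k (Vw) \|_{L^{4/3}} \leq C_k \| w \|_{L^4}^2 \| \nabla^k w \|_{L^4} .
\]

Divide $\R$ into at most $1 + S/\eta^4$ intervals on which
$\| q \|_{L^4_t L^4} \leq \eta$. Take one of them, and a time $t_0$ in it
with $w(t_0) \in H^k$. The free evolution of $q(t_0)$ has norm at most
$\eta + C\eta^3 \leq 2\eta$ there, so $w$ is the limit of the Picard
iterates $w^{(n)}$, with $w^{(0)} = 0$. These satisfy
\[
  \| \nabla^k w^{(n+1)} \|_{L^\infty_t L^2 \cap L^4_t L^4}
  \leq C \| \nabla^k w(t_0) \|_{L^2}
  + C_k \eta^2 \| \nabla^k w^{(n)} \|_{L^4_t L^4} .
\]
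Choosing $C_k \eta^2 \leq 1/2$, we get
$\| \nabla^k w(t) \|_{L^2} \leq 2C \| \nabla^k w(t_0) \|_{L^2}$ throughout
the interval. Repeating this on consecutive intervals gives the $H^k$
bound.

If $w_0 \in H^\infty$, then $w \in C(\R;H^k)$ for every $k$, by
interpolation. By~\eqref{gradV} and $\| V \|_2 \lec \| q \|_4^2$, the map
$w \mapsto V$ is a bounded quadratic map into $H^k$ on $H^k$ functions
of the form $e^{i\theta} q$, for $k \geq 2$. The equation
$i w_t = -\Delta w + Vw$ then shows that $w$ and $V$ lie in
$C^\infty(\R;H^k)$ for every $k$. This completes the proof of
Proposition~\ref{prop:local}. $\Box$

\section{From the non-local NLS to Schr\"odinger maps}
\label{relate}

We now prove Proposition~\ref{prop:map}. A {\it frame} at $u \in \S^2$
is a vector $E = e + i \, u \times e$, with $e$ a unit tangent vector at
$u$. Extend the dot product bilinearly. Then $u \times E = -iE$, and every
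tangent vector $v$ satisfies $v = \Re \big( \overline{(v \cdot E)} \, E \big)$
and $|v| = |v \cdot E|$.

\subsection{The initial frame}

Fix a frame at $u_0(0)$, and let $E_0(x)$ be its parallel transport along
the curve $s \mapsto u_0(sx)$, $0 \leq s \leq 1$. This is a linear ODE
depending smoothly on $x$, so $E_0$ is smooth. It is radial, and
$\p_r E_0 = -(\p_r u_0 \cdot E_0) u_0$. Define $q_0 = \p_r u_0 \cdot E_0$.
At $t = 0$, the components of $\psi = q_0 \, x/r$ are
$\psi_j = \p_j u_0 \cdot E_0$, and
\begin{equation} \label{initial}
  \p_j u_0 = \Re ( \bar\psi_j E_0 ), \qquad
  \p_j E_0 = -\psi_j u_0, \qquad
  \p_l \psi_j = \p_l \p_j u_0 \cdot E_0 .
\end{equation}
Hence $\| w_0 \|_{H^1} \lec \| \nabla u_0 \|_{H^1}$. By induction all
derivatives of $E_0$ are bounded, so $w_0 \in H^\infty$.

\subsection{Recovering the map}

Let $q$ be a global solution with data $q_0$, with $w$ and $V = V[q]$
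smooth, and let $\psi = q \, x/r$. Put
\[
  \p_0 = \p_t, \qquad \psi_0 = i \dv \psi = i (q_r + q/r), \qquad
  a_0 = V, \qquad a_1 = a_2 = 0 .
\]
Consider the linear system
\begin{equation} \label{frame}
  \p_\alpha u = \Re ( \bar\psi_\alpha E ), \qquad
  \p_\alpha E = -\psi_\alpha u - i a_\alpha E, \qquad \alpha = 0,1,2 .
\end{equation}
Cross-differentiation shows that its compatibility conditions are
\[
  (\p_\beta + i a_\beta) \psi_\alpha = (\p_\alpha + i a_\alpha) \psi_\beta,
  \qquad
  \p_\beta a_\alpha - \p_\alpha a_\beta = -\Im ( \psi_\alpha \bar\psi_\beta ).
\]
For $\alpha,\beta \in \{1,2\}$ they hold because $\psi = q \, x/r$.
For $\alpha = 0$ and $\beta \in \{1,2\}$ they reduce to
\[
  q_t + iVq = i \, \p_r (q_r + q/r), \qquad
  V_r = -\Re \big( \bar q \, (q_r + q/r) \big).
\]
The first is~\eqref{NLS}, and the second follows from the definition of
$V$ with $K = \la = 1$.

By the Frobenius theorem, \eqref{frame} has a smooth solution on
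$\R^2 \times \R$ equal to $(u_0(0),E_0(0))$ at $x = 0$, $t = 0$.
By~\eqref{initial}, it equals $(u_0,E_0)$ on all of $\{ t = 0 \}$.
As a system for $(u, \Re E, \Im E)$, \eqref{frame} has antisymmetric
coefficient matrices. So $|u| = 1$ and $E$ is a frame at $u$ everywhere.
Also $\p_\theta u = 0$, so $u$ is radial. For $j,l \in \{1,2\}$,
\[
  \p_l \p_j u = \Re \big( \overline{\p_l \psi_j} \, E \big)
  - \Re ( \bar\psi_j \psi_l ) \, u .
\]
Consequently
\[
  u \times \Delta u = \Re \big( -i \, \overline{\dv \psi} \, E \big)
  = \Re ( \bar\psi_0 E ) = u_t .
\]
Moreover $|\nabla u| = |\psi|$ and
$|\nabla^2 u| \leq |\nabla \psi| + |\psi|^2$. The embedding
$H^1(\R^2) \subset L^4(\R^2)$ now gives the bound in
Proposition~\ref{prop:map}. $\Box$

\section{Global radial maps}
\label{global}

It remains to approximate the data. For uniqueness we use the following
theorem of Shimizu \cite[Theorem 1.1]{Sh}, which requires no symmetry:
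{\it two $\S^2$-valued solutions of~\eqref{SM} in
$C(I;L^\infty(\R^2)) \cap L^\infty(I; \dot H^1 \cap \dot H^2(\R^2))$,
on an interval $I \ni 0$, coincide if they have the same initial data.}

\medskip

\noindent
{\it Proof of Theorem~\ref{thm:SM}.}
Convolve $u_0$ with a radial mollifier and project the result back onto
$\S^2$. Since $u_0$ is uniformly continuous, this produces radial maps
$u_0^n \to u_0$ uniformly, with $u_0^n - \hat k \in H^\infty$ bounded in
$H^2$. By Theorem~\ref{thm:NLS} and Propositions~\ref{prop:map}
and~\ref{prop:local}(2), there are smooth, radial, global solutions
$u^n$ with these data, and
\[
  \sup_{n,t} \| \nabla u^n(t) \|_{H^1} < \infty .
\]
Then $\p_t u^n = u^n \times \Delta u^n$ is bounded in $L^\infty_t L^2$, so
$u^n - \hat k$ is bounded in $L^\infty([0,T];H^2)$ for each $T$. By the
Rellich and Arzel\`a-Ascoli theorems, a subsequence converges in
$C([0,T];H^1_{loc})$ for every $T$. The limit $u$ is radial and
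$\S^2$-valued, has initial value $u_0$, and obeys the same bounds.
Passing to the limit in $\p_t u^n = \dv (u^n \times \nabla u^n)$ shows
that it solves~\eqref{SM}.

Any solution with $u - \hat k \in L^\infty([0,T];H^2)$ has
$u_t \in L^\infty([0,T];L^2)$. It therefore belongs to
$C([0,T];L^\infty)$, by the inequality
$\| f \|_{L^\infty}^2 \lec \| f \|_{L^2} \| f \|_{H^2}$. Shimizu's theorem
then gives uniqueness. $\Box$

\end{document}
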